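\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\al{\alpha}
\def\s{\sigma}
\def\vp{\varphi}
\def\eps{\varepsilon}
\def\ro{\mathbf 0}
\def\on{\mathbf 1}
\def\pq{\preceq}
\def\pc{\prec}
\DeclareMathOperator{\Var}{Var}

\title{The supremum of weighted random sums on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Gaussian process $X_t=\s(t)\sum_{v\pq t}\al(v)\xi_v$ on a rooted tree $T$. Lifshits and Linde asked for which weights $\al$ and $\s$ it is a.s.~bounded. We answer this for all trees and all weights by a variational formula which gives $\E\sup_t|X_t|$ with leading constant one. The error is at most a universal multiple of the largest standard deviation of $X$. Next we allow arbitrary independent symmetric summands, without moment assumptions, and show that boundedness is always decided by a first moment bound with a barrier. Finally, for the binary tree we obtain an explicit criterion valid for all pairs of homogeneous weights.
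\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} Primary 60G15; Secondary 60G50, 05C05.

\noindent\textbf{Key words and phrases:} Gaussian processes, tree--indexed sums, expected supremum, flows, barriers.

\section{Introduction}

Let $T$ be a locally finite tree with root $\ro$, and write $v\pq t$ if $v$ lies on the path from $\ro$ to $t$. Fix weights $\al:T\to[0,\infty)$ and $\s:T\to(0,\infty)$, with $\s$ non--increasing along branches. (Vertices with $\s(t)=0$ could simply be deleted.) For independent standard normal variables $\xi_v$ put
\begin{equation}\label{defX}
X_t:=\s(t)\sum_{v\pq t}\al(v)\xi_v,\qquad t\in T,
\end{equation}
and
\[
M:=\sup_{t\in T}|X_t|,\qquad
\Delta:=\sup_{t\in T}(\E X_t^2)^{1/2}=\sup_{t\in T}\s(t)\Big(\sum_{v\pq t}\al(v)^2\Big)^{1/2}.
\]
Lifshits and Linde \cite{LL} posed the problem of describing the weights for which $M<\infty$ a.s. Their main theorem uses the covering numbers of a metric $d$ built from $\al$ and $\s$ (see Section \ref{entropy}). It states that
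\begin{equation}\label{LL}
\int_0^\infty\!\sqrt{\log N(T,d,\eps)}\,d\eps<\infty
\ \Rightarrow\ M<\infty\text{ a.s.}\ \Rightarrow\
\sup_{\eps>0}\eps\sqrt{\log N(T,d,\eps)}<\infty .
\end{equation}
An abstract criterion is supplied by the majorizing measures of Fernique \cite{Fer}, who already considered sums on trees, and Talagrand \cite{Ta}; see \cite{Za} for a recent proof. That theory determines $\E M$ only up to a universal factor.

Our first aim is to close the gap in (\ref{LL}) by a formula in which no factor is lost. As in \cite{LL}, split $T$ into the sets
\[
I_k:=\{t\in T: 2^{-k-1}<\s(t)\le 2^{-k}\},\qquad k\in\Z,
\]
and write $k(t)=k$ for $t\in I_k$. By a \emph{flow} we mean a family $m=(m_k)_{k\in\Z}$ of functions $m_k:T\to[0,1]$ such that
\[
\sum_{k}m_k(\ro)\le1\qquad\text{and}\qquad
\sum_{w\text{ offspring of }u}m_k(w)\le m_k(u)\quad\text{for all }k,u .
\]
For constant $\s$ only one function $m_k$ matters. Define
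\[
g_m(t):=\s(t)\sup\Big\{\sum_{v\pq t}\al(v)x_v\ :\
\frac12\sum_{v\pq u}x_v^2\le\log\frac1{m_{k(t)}(u)}\ \text{ for all }u\pq t\Big\}
\]
and
\[
\Gamma:=\inf_m\ \sup_{t\in T}\ g_m(t).
\]

\begin{thm}\label{main}
The process $X$ is a.s.~bounded if and only if $\Delta$ and $\Gamma$ are finite. In that case
\begin{equation}\label{add}
\Big|\,\E\sup_{t\in T}|X_t|-\Gamma\,\Big|\le C\,\Delta ,
\end{equation}
where $C$ is a universal constant.
\end{thm}

Thus $\E M/\Gamma\to1$ along every sequence of weighted trees with $\Delta=o(\E M)$. The order of the error cannot be lowered in general: for a single vertex, $\Gamma=0$ and $\E M=\sqrt{2/\pi}\,\Delta$. The monotonicity of $\s$ can be dropped, see the remark in Section \ref{proof}.

The maximization defining $g_m(t)$ is familiar from Derrida's generalized random energy model \cite{BK} and from branching random walks in time--inhomogeneous environment \cite{Ma}, where all vertices of a generation play the same role. On general trees, but for identically distributed summands, flows were used to find the linear speed in \cite{LP,BP}. What is new in (\ref{add}), to our knowledge, is that an additive estimate holds uniformly over all trees and all weights.

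\medskip
Our second aim is to remove the Gaussian assumption. Let $(\eta_v)_{v\in T}$ be independent symmetric random variables with arbitrary laws, let $\s$ be any positive function on $T$, and put
\begin{equation}\label{defY}
Y_t:=\s(t)\sum_{v\pq t}\eta_v .
\end{equation}
For a barrier $b:T\to[-\infty,\infty)$, the expected number of first crossings is
\[
K(b):=\sum_{t\in T}\P\big(Y_t>b(t),\ Y_u\le b(u)\text{ for all }u\pc t\big).
\]
Each term involves one branch only. Let $K^*(R):=\inf\{K(b): \sup_t b(t)\le R\}$.

\begin{thm}\label{general}
For every $R>0$,
\[
\P\Big(\sup_{t\in T}Y_t>R\Big)\le K^*(R)\le 38\ \P\Big(\sup_{t\in T}Y_t>R/2\Big).
\]
In particular, $Y$ is a.s.~bounded if and only if $K^*(R)\to0$ as $R\to\infty$.
\end{thm}

For general index sets, expected suprema have been characterized up to constant factors for random signs \cite{BL} and for summands with log--concave tails \cite{HWW}. The result closest in spirit to Theorem \ref{general} is that of Park and Pham \cite{PP}, by which large values of positive selector and empirical processes are explained by some union bound. On a tree we can say which union bound to take, and we control the whole tail.

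\medskip
Finally, let $T$ be the binary tree and let the weights depend only on the level $|t|$. Lifshits and Linde settled this case when $(\al_k)$ is non--decreasing or $\sup_n\sup_{n\le k\le 2n}\al_k/\al_n<\infty$. Han, Qiu and Wang \cite{HQW} settled it for arbitrary $(\al_k)$ when $\s\equiv1$. No such restriction is needed.

\begin{thm}\label{binary}
Let $T$ be the binary tree, $\al(t)=\al_{|t|}$ and $\s(t)=\s_{|t|}$. Then $X$ is a.s.~bounded if and only if
\[
\sup_{n\ge1}\ \s_n\sum_{j=1}^n\Big(\frac1j\sum_{i=j}^n\al_i^2\Big)^{1/2}<\infty .
\]
\end{thm}

Section \ref{trees} contains notation and a stability property of $g_m$. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{entropy} we put the criterion into integral form and show that entropy conditions like those in (\ref{LL}) cannot replace it. Section \ref{nonG} treats non--Gaussian summands, and Section \ref{hom} gives a more precise version of Theorem \ref{binary}.

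\section{Trees and flows}\label{trees}

We use the order intervals $[s,t]=\{v:s\pq v\pq t\}$ and $(s,t]=[s,t]\setminus\{s\}$. The last common ancestor of $s$ and $t$ is $s\wedge t$, the level of $t$ is $|t|=\#(\ro,t]$, and $T_n:=\{t:|t|\le n\}$. The letters $C,c$ denote positive universal constants which may change from line to line.

For a flow $m$ put $\ell_k(u):=\log(1/m_k(u))\in[0,\infty]$. This function is non--decreasing along branches. The sum of $m_k$ over any set of pairwise incomparable vertices is at most $m_k(\ro)$.

For $x\in\R^{[\ro,t]}$ and any function $\ell:[\ro,t]\to[0,\infty]$ let
\[
e_x(u):=\frac12\sum_{v\pq u}x_v^2,\qquad
G_t(\ell):=\sup\{\langle\al,x\rangle: e_x\le\ell\text{ on }[\ro,t]\},
\]
where $\langle\al,x\rangle=\sum_{v\pq t}\al(v)x_v$. It suffices to consider $x\ge0$. The functional $G_t$ is monotone, and $g_m(t)=\s(t)G_t(\ell_{k(t)})$.

The additive error in (\ref{add}) is possible because $\ell$ can be lowered considerably at a cost of order $\Delta$. Put
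\[
\kappa_t(u):=k(t)-k(u)\ge0\quad(u\pq t),\qquad \vp(r):=r+1-(1+r)^{2/5}.
\]
The function $\vp$ increases and $0\le\vp(r)\le r$. We set $\vp(\infty)=\infty$.

\begin{lem}\label{stable}
For all $t$, $\ell$ and $a\ge0$, the quantity $\s(t)G_t(\ell)$ is bounded by each of
\begin{enumerate}
\item[(a)] $\s(t)G_t((\ell-a)_+)+\sqrt{2a}\,\Delta$,
\item[(b)] $\s(t)G_t((\ell-\kappa_t)_+)+3\Delta$,
\item[(c)] $\s(t)G_t(\vp\circ\ell)+2\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\ge0$ with $e_x\le\ell$. Given $s\pq t$, define $y\ge0$ by $e_y=(e_x-a)_+$ on $[\ro,s]$ and $y=x$ on $(s,t]$. Then $0\le y\le x$, so $|x-y|^2\le|x|^2-|y|^2\le2a$. Since $x-y$ is supported by $[\ro,s]$,
\[
\langle\al,x-y\rangle\le\sqrt{2a}\,\Delta/\s(s).
\]
The choice $s=t$ gives (a).

For $1\le i\le\kappa_t(\ro)$ let $s_i$ be the last vertex of $[\ro,t]$ with $\kappa_t(s_i)\ge i$. Apply the above operation with $a=1$ and $s=s_1,s_2,\dots$ in turn. A vertex $u$ precedes or equals $s_i$ for all $i\le\kappa_t(u)$, so the final vector $y$ satisfies $e_y\le(e_x-\kappa_t)_+$. As $\s(t)/\s(s_i)\le2^{1-i}$, we have $\s(t)\langle\al,x-y\rangle\le2\sqrt2\,\Delta$. This proves (b).

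For (c), define $y\ge0$ by $e_y=\vp\circ e_x$, and let $\psi(r):=1-\vp'(r)=\frac25(1+r)^{-3/5}$. The intervals $A_v:=(e_x(v)-x_v^2/2,\,e_x(v)]$ are disjoint, and $x_v^2-y_v^2=2\int_{A_v}\psi$. For $x_v>0$ the Cauchy--Schwarz inequality gives
\[
(x_v-y_v)^2\le\frac{(x_v^2-y_v^2)^2}{x_v^2}\le2\int_{A_v}\psi^2 .
\]
Hence $|x-y|^2\le2\int_0^\infty\psi^2=8/5$, and (c) follows.
\end{proof}

Combining (b) and (c), we obtain for every flow
\begin{equation}\label{star}
g_m(t)\le\s(t)G_t(\ell_t^*)+5\Delta,\qquad\text{where }\
\ell^*_t:=\vp\circ(\ell_{k(t)}-\kappa_t)_+ .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

We use two classical facts, see \cite{Bo}. By Fernique's theorem, $M<\infty$ a.s.~implies $\E M<\infty$, and hence $\Delta<\infty$. By the Gaussian Poincar\'e inequality, in that case $\Var M\le\Delta^2$. The case $\Delta=0$ is trivial. It therefore suffices to assume $0<\Delta<\infty$ and to prove that $\E M\le\Gamma+C\Delta$ and $\Gamma\le\E M+C\Delta$.

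The upper bound comes from exponential martingales whose parameter changes along the branch. The first step shows that a sparse set of parameters is enough. It starts from the concave hull construction of the random energy model, cf.~\cite{BK}.

\begin{lem}\label{grid}
Let $j:[\ro,t]\to\{1,2,\dots,\infty\}$ be non--decreasing, with $\al(v)=0$ whenever $j(v)=\infty$. Let $D>0$ satisfy $\sum_{v\pq t}\al(v)^2\le D^2$, and put $\lambda_i:=i^2/D$. There is an eventually constant sequence of integers $0=J_0\le J_1\le\dots$ with $J_i\le(i+1)^4/2$ such that $\al(v)=0$ whenever $j(v)>\sup_iJ_i$, and
\[
\sum_{i\ge1}\Big(\frac{\lambda_iV_i}2+\frac{J_i-J_{i-1}}{\lambda_i}\Big)\le G_t(j)+5D,
\qquad V_i:=\sum_{\substack{v\pq t\\ J_{i-1}<j(v)\le J_i}}\al(v)^2 .
\]
\end{lem}

\begin{proof}
If $\al$ vanishes on $[\ro,t]$, take $J_i=0$. Otherwise let $V(n):=\sum_{j(v)\le n}\al(v)^2$ for integers $n\ge0$, and let $n_0$ be the first point where $V$ is maximal. Denote by $2a_n^2$, with $a_n\ge 0$, the slope on $(n-1,n)$ of the least concave majorant of $V$ on $[0,n_0]$. Then
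\[
a_1\ge\dots\ge a_{n_0}>0,\qquad \sum_n a_n^2\le D^2/2 .
\]
If $(p,q]$ is a maximal interval on which $a_n$ is constant, then $V(n)-V(p)\le2a_q^2(n-p)$ for $p<n\le q$, with equality for $n=q$. Put $x_v:=\al(v)/a_{j(v)}$ if $j(v)\le n_0$, and $x_v:=0$ otherwise. Summing over these intervals, we get $e_x\le j$ and $\langle\al,x\rangle=2\sum a_n$. Thus $G_t(j)\ge2\sum a_n$.

Let $J_i:=\#\{n:a_n>D/(i+1)^2\}$. The bound on $\sum a_n^2$ gives $J_i\le(i+1)^4/2$, and $J_i=n_0$ for large $i$. Each $J_i$ is an endpoint of one of the above intervals, so $V_i=2\sum_{J_{i-1}<n\le J_i}a_n^2$. For $n$ in this range $D/(i+1)^2<a_n\le D/i^2$, whence
\[
\lambda_ia_n^2+\frac1{\lambda_i}-2a_n=\lambda_i\Big(\frac1{\lambda_i}-a_n\Big)^2
\le\frac{D(2i+1)^2}{i^2(i+1)^4}\le\frac{9a_n^2}D .
\]
Summation over $n$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, upper bound}]
Take a flow with $\gamma:=\sup_tg_m(t)<\infty$. By monotone convergence we may assume that $T$ is finite. Put
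\[
D_k:=2^{k+1}\Delta,\qquad\lambda_{k,i}:=i^2/D_k,\qquad j_k:=\lfloor\ell_k\rfloor+1 .
\]
The subtree $\{v:j_k(v)\le J\}$ has at most $m_k(\ro)e^J$ maximal elements, because $m_k>e^{-J}$ on it.

Consider integer sequences $\mathbf J=(J_1,\dots,J_i)$ with $0=J_0\le J_1\le\dots\le J_i$ and $J_h\le(h+1)^4/2$. There are at most $((i+1)!)^4$ of length $i$. Define
\[
Z(k,\mathbf J,t):=\sum_{h=1}^i\ \sum_{\substack{v\pq t\\J_{h-1}<j_k(v)\le J_h}}
\Big(\lambda_{k,h}\al(v)\xi_v-\frac12\lambda_{k,h}^2\al(v)^2\Big).
\]
Along each branch, $\exp Z(k,\mathbf J,\cdot)$ is a martingale with mean one, and it does not change outside $\{j_k\le J_i\}$. Doob's inequality, applied to the branch leading to each maximal element of this subtree, gives
\[
\P\Big(\max_tZ(k,\mathbf J,t)>J_i+y\Big)\le m_k(\ro)e^{-y},\qquad y>0.
\]
Let $c_i:=5\log((i+1)!)$. Since $\sum_km_k(\ro)\le1$ and $\sum_{i\ge1}1/(i+1)!<1$, with probability at least $1-e^{-y}$ we have
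\begin{equation}\label{event}
Z(k,\mathbf J,t)\le J_i+c_i+y\quad\text{for all }k,\ t,\ i\text{ and all }\mathbf J\text{ of length }i.
\end{equation}

Suppose that (\ref{event}) holds, and let $t\in I_k$. Since $g_m(t)<\infty$, the weight $\al$ vanishes at those $v\pq t$ where $j_k(v)=\infty$. So Lemma \ref{grid} applies with $j=j_k$ and $D=D_k$. For the resulting sequence write $Z_i:=Z(k,(J_1,\dots,J_i),t)$ and $\lambda_i=\lambda_{k,i}$. Two summations by parts yield
\begin{align*}
\sum_{v\pq t}\al(v)\xi_v-\sum_{i}\frac{\lambda_iV_i}2
&=\sum_{i}\Big(\frac1{\lambda_i}-\frac1{\lambda_{i+1}}\Big)Z_i\\
&\le\sum_{i}\frac{J_i-J_{i-1}}{\lambda_i}+D_k\sum_{i}\frac{5\log(i+1)}{i^2}+D_ky .
\end{align*}
As $\s(t)D_k\le2\Delta$, we get $X_t\le\s(t)G_t(j_k)+C\Delta+2\Delta y$. By Lemma \ref{stable}(a), $\s(t)G_t(j_k)\le\gamma+\sqrt2\Delta$. The same argument applies to $-X$, so
\[
\P(M>\gamma+C\Delta+2\Delta y)\le2e^{-y}.
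\]
Integrating, and taking the infimum over flows, we obtain $\E M\le\Gamma+C\Delta$.
\end{proof}

For the lower bound we change the measure so that the $\xi_v$ acquire a drift along a randomly chosen branch. The Cameron--Martin density has too large a second moment for this purpose. We therefore confine the path to a tube of width $r^{1/3}$ at time $r$, a scale known from branching random walks, cf.~\cite{Ma}.

\begin{lem}\label{density}
Let $x\in[0,\infty)^{[\ro,t]}$. There is a function $f\ge0$ of $(\xi_v)_{v\pq t}$ such that $\E f=1$, $\E[f\xi_v]=x_v$ for $v\pq t$, and
\[
\E[f\mid\xi_v,\,v\pq u]\le\exp\big(e_x(u)+C(1+e_x(u))^{3/8}\big)\quad\text{a.s.~for all }u\pq t .
\]
\end{lem}

\begin{proof}
By inserting independent Brownian bridges, construct on a larger probability space a Brownian motion $B$ with $B(2e_x(u))=\sum_{v\pq u}x_v\xi_v$ for $u\pq t$, independent of those $\xi_v$ for which $x_v=0$.

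For $i\ge0$ let $h_i:=(i+1)^3-i^3\le3(i+1)^2$, and let $A_i$ be the set of paths $w$ with
\[
|w((i+1)^3)-w(i^3)|\le1,\qquad\sup_{i^3\le r\le(i+1)^3}|w(r)-w(i^3)|\le3(i+1).
\]
The bridge of $B$ over this interval is independent of the increment, and it is bounded in modulus by $\sqrt{h_i}$ with probability at least $1-2e^{-2}$. Hence $p_i:=\P(B\in A_i)\ge c/(i+1)$. Put $W(r):=B(r)-r$ and
\[
F_i:=p_i^{-1}\,\on_{\{W\in A_i\}}\exp\big(B((i+1)^3)-B(i^3)-h_i/2\big).
\]
The $F_i$ are independent, and they have mean one by the Cameron--Martin formula. Choose $n$ with $n^3>2e_x(t)$, and let $F:=F_0\cdots F_{n-1}$ and $f:=\E[F\mid\xi_v,\,v\pq t]$.

Under $F\,d\P$, the process $W$ on $[0,n^3]$ is a Brownian motion conditioned on a symmetric event, so it is centered. Thus $\E[FB(r)]=r$ for $r\le n^3$. This gives $\E[f\xi_v]=x_v$ when $x_v>0$. When $x_v=0$, the same holds by independence.

Now let $r=2e_x(u)$ and $i^3\le r<(i+1)^3$. If $W\in A_0\cap\dots\cap A_i$, then $W(r)\le4(i+1)$. Therefore
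\[
\E[F\mid B(s),\,s\le r]\le\frac{\on_{\{W(r)\le4(i+1)\}}\,e^{B(r)-r/2}}{p_0\cdots p_i}
\le\exp\big(r/2+C(i+1)\log(i+2)\big).
\]
The variables $\xi_v$, $v\pq u$, with $x_v>0$ are determined by $(B(s))_{s\le r}$, and the remaining ones are independent of $B$. Since $i\le r^{1/3}$, the tower property gives the claim.
\end{proof}

A probability measure $\mu$ on $T$ generates the flow $m^\mu_k(u):=\mu\{s\in I_k:u\pq s\}$.

\begin{prop}\label{average}
If $T$ is finite, then for every probability measure $\mu$ on $T$,
\[
\sum_{t:\,\mu(t)>0}\mu(t)\,g_{m^\mu}(t)\le\E M+C\Delta .
\]
\end{prop}

\begin{proof}
Write $m=m^\mu$, and let $s,t$ range over the support of $\mu$. By (\ref{star}) there are vectors $x^t\ge0$ with
\[
e_{x^t}\le\ell_t^*,\qquad\s(t)\langle\al,x^t\rangle\ge g_m(t)-5\Delta .
\]
Let $f_t$ be the density given by Lemma \ref{density} for $x^t$, and put $f_t(u):=\E[f_t\mid\xi_v,\,v\pq u]$. We claim that $L:=\sum_t\mu(t)f_t$ satisfies $\E L^2\le C$.

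Let $s\in I_k$, $u\pq s$ and $r:=(\ell_k(u)-\kappa_s(u))_+$. Since $3/8<2/5$,
\[
f_s(u)\le\exp\big(\vp(r)+C(1+r)^{3/8}\big)\le Ce^r(1+r)^{-2}.
\]
We treat the cases $r=0$ and $r>0$ separately and use $2+\ell_k(u)\le2(1+r)(1+\kappa_s(u))$. This gives
\begin{equation}\label{fs}
f_s(u)\le C+Ce^{-\kappa_s(u)/2}\,h(m_k(u)),\qquad h(z):=\frac1{z(2+\log(1/z))^2}.
\end{equation}
The function $h$ is non--increasing on $(0,1]$, and $\int_0^1h=1/2$.

Fix $t$ and $k\ge k(t)$. For $s\in I_k$ and $u=t\wedge s$, conditional independence gives $\E f_tf_s=\E f_t(u)f_s(u)$. As $\E f_t(u)=1$, this is at most the right side of (\ref{fs}), in which $\kappa_s(u)\ge k-k(t)$. Moreover,
\[
\mu\{s\in I_k:m_k(t\wedge s)\le z\}\le z,\qquad 0<z\le1 .
\]
Indeed, every such $s$ satisfies $w\pq s$, where $w$ is the first vertex of $[\ro,t]$ with $m_k(w)\le z$. It follows that $\sum_{s\in I_k}\mu(s)h(m_k(t\wedge s))\le\int_0^1h$. By symmetry in $s$ and $t$,
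\[
\E L^2\le2\sum_t\mu(t)\sum_{k\ge k(t)}\Big(C\mu(I_k)+Ce^{-(k-k(t))/2}\Big)\le C,
\]
as claimed. Finally, $\E L=1$, and so
\[
\sum_t\mu(t)\s(t)\langle\al,x^t\rangle=\sum_t\mu(t)\E[f_tX_t]\le\E[LM]
\le\E M+(\E L^2\,\Var M)^{1/2}.
\]
The last term is at most $C\Delta$.
\end{proof}

It remains to pass from an average over $t$ to a supremum. We use a fixed point argument, as Mendel and Naor \cite{MN} did for majorizing measures.

\begin{proof}[\textbf{Proof of Theorem \ref{main}, lower bound}]
For a probability measure $\mu$ on $T_n$ and $t\in T_n$ let
\[
\ell_k^{\mu,n}:=\min\{\log(1/m_k^\mu),n\},\qquad
\beta_t(\mu):=\s(t)G_t(\ell^{\mu,n}_{k(t)}),\qquad
\bar\beta(\mu):=\sum_t\mu(t)\beta_t(\mu).
\]
These functions are continuous in $\mu$ by Lemma \ref{stable}(a). By Brouwer's theorem, the map sending $\mu$ to the normalization of $\mu(t)+(\beta_t(\mu)-\bar\beta(\mu))_+$ has a fixed point $\mu_n$. At this point $(\beta_t-\bar\beta)_+=a\mu_n(t)$ for all $t$, with some $a\ge0$. Some $t$ in the support of $\mu_n$ has $\beta_t\le\bar\beta$, so $a=0$. Proposition \ref{average}, applied to $T_n$, now gives
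\[
\max_{t\in T_n}\beta_t(\mu_n)=\bar\beta(\mu_n)\le\E M+C\Delta .
\]
Along a subsequence, the flows $m^{\mu_n}$ converge pointwise to a flow $m$ on $T$. Let $t\in I_k$, let $e_x\le\log(1/m_k)$ on $[\ro,t]$, and let $0<\theta<1$. Then $e_{\theta x}\le\ell_k^{\mu_n,n}$ on $[\ro,t]$ for all large $n$ in the subsequence. Hence $\theta\s(t)\langle\al,x\rangle\le\E M+C\Delta$. We conclude that $\Gamma\le\sup_tg_m(t)\le\E M+C\Delta$.
\end{proof}

\begin{remark}
Let $\s$ be positive and bounded, but not monotone. Then Theorem \ref{main} holds with $\Gamma$ computed from $\s^*(t):=\sup_{s\succeq t}\s(s)$. Indeed, this replacement does not change $\Delta$. Let $M^*\ge M$ be the new supremum and $S_t:=\sum_{v\pq t}\al(v)\xi_v$. Examine the vertices level by level until the first $t$ with $\s^*(t)|S_t|>R$, and choose $s\succeq t$ with $\s(s)|S_t|>R$. With conditional probability at least $1/2$ we have $|S_s|\ge|S_t|$. So $\P(M^*>R)\le2\P(M>R)$, and if $\E M<\infty$, then $\E M^*\le\E M+2\E(M-\E M)_+\le\E M+\Delta$.
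\end{remark}

Here is an application which needs the constant one in (\ref{add}).

\begin{cor}
Let $T$ be a finite tree with $n\ge1$ edges and diameter $\delta$, and let $\tau$ be the cover time of simple random walk started at $\ro$. Compute $\Gamma$ for $\s\equiv1$ and $\al=\on_{T\setminus\{\ro\}}$. Then
\[
\P\Big(\big|\sqrt{\tau/n}-\Gamma\big|\ge(C+\lambda)\sqrt\delta\Big)\le Ce^{-c\lambda},\qquad\lambda\ge1 .
\]
\end{cor}

\begin{proof}
Let $a:=\E\max_tX_t$. Ding \cite[Theorem 1.2]{Di} proved that $\P(|\tau-na^2|\ge\lambda na\sqrt\delta)\le Ce^{-c\lambda}$ for $\lambda\ge1$. We have $|\sqrt{\tau/n}-a|\le|\tau/n-a^2|/a$ and $\Delta\le\sqrt\delta$. By symmetry and the Poincar\'e inequality, $0\le\E M-a\le2\Delta$. Now apply (\ref{add}).
\end{proof}

\section{The quantity $\Gamma$ versus the entropy of $(T,d)$}\label{entropy}

If constant factors do not matter, the maximization over $x$ can be replaced by an integral.

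\begin{prop}\label{integral}
For non--decreasing $\ell:[\ro,t]\to[0,\infty]$ we have $\frac12H_t(\ell)\le G_t(\ell)\le6H_t(\ell)$, where
\[
H_t(\ell):=\int_0^\infty\Big(\sum_{v\pq t,\ \ell(v)>y^2}\al(v)^2\Big)^{1/2}dy .
\]
Consequently, $X$ is a.s.~bounded if and only if $\Delta<\infty$ and $\sup_t\s(t)H_t(\ell_{k(t)})<\infty$ for some flow.
\end{prop}

\begin{proof}
If $\al(v)>0$ at a vertex with $\ell(v)=\infty$, both quantities are infinite. Otherwise let $a_j$, $j\in\Z$, be the Euclidean norm of $\al$ on the block $\{v:2^j<\sqrt{\ell(v)}\le2^{j+1}\}$, and put $\Sigma:=\sum_j2^ja_j$. The integrand is at least $a_j$ on $[2^{j-1},2^j]$ and at most $\sum_{i\ge j}a_i$ on $[2^j,2^{j+1}]$. So $\Sigma/2\le H_t(\ell)\le2\Sigma$.

If $e_x\le\ell$, then $x$ vanishes where $\ell=0$ and has norm at most $\sqrt2\,2^{j+1}$ on block $j$. Hence $G_t(\ell)\le2\sqrt2\,\Sigma$. Conversely, take $x$ proportional to $\al$ and of norm $2^j$ on each block with $a_j>0$, and zero elsewhere. Then $e_x\le\ell$, so $G_t(\ell)\ge\Sigma$.
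\end{proof}

The metric in (\ref{LL}) is given by
\[
d(t,s)=\max_{t\pc r\pq s}\s(r)\Big(\sum_{t\pc v\pq r}\al(v)^2\Big)^{1/2}\quad\text{for }t\pc s,
\]
and by $d(t,s)=d(t\wedge s,t)+d(t\wedge s,s)$ in general. One might hope to close the gap in (\ref{LL}) by a finer condition on $(T,d)$, such as the existence of a majorizing measure. A pair of examples from \cite{LL} shows that no condition invariant under equivalence of metrics can do so.

\begin{prop}
On the binary tree there are two pairs of weights whose metrics satisfy $d'\le d''\le2d'$, while the first process is a.s.~bounded and the second is not.
\end{prop}

\begin{proof}
Take $\al'\equiv1$, $\s'(t)=(|t|+1)^{-1}$ and $\al''(t)=(|t|+1)^{-1}$, $\s''\equiv1$. The assertions on boundedness are proved in \cite{LL}, and they also follow from Theorem \ref{binary}. For $t\pc s$ put $a=|t|+1$ and $b=|s|+1$. Then
\[
d'(t,s)^2=\max_{a<r\le b}\frac{r-a}{r^2}\le\sum_{a<r\le b}\frac1{r^2}=d''(t,s)^2\le\frac{\min\{b-a,a\}}{a^2}.
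\]
The choice $r=\min\{b,2a\}$ shows that the last expression is at most $4d'(t,s)^2$. Incomparable pairs follow by addition.
\end{proof}

\section{Non--Gaussian summands: proof of Theorem \ref{general}}\label{nonG}

If $b\le R$ and $Y_t>R$, then $[\ro,t]$ contains a first crossing of $b$. This proves the left inequality. The last assertion of the theorem follows from the two inequalities and the symmetry of $Y$.

To prove the right inequality, we construct a barrier by backward recursion and use the same recursion to plant a branch on which $Y$ exceeds $R$. We then resample half of the summands and apply the second moment method. The combination of planting and noise is borrowed from the proof of the spread lemma in \cite{MNSZ}. Below $S_t:=\sum_{v\pq t}\eta_v$, and $\sum_w$ runs over the offspring of $u$.

\medskip\noindent\emph{Step 1: the barrier.}
On $T_n$ define, starting from the last level,
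\[
W_u(y):=\sum_w\E V_w(y+\eta_w),\qquad
V_u(y):=\begin{cases}1,&\s(u)y>R,\\ \min\{1,W_u(y)\},&\s(u)y\le R,\end{cases}
\]
where an empty sum is zero. Let $q_n:=\E V_\ro(\eta_\ro)\le1$. These functions are non--decreasing and left--continuous in $y$, and they increase with $n$. Their limits $V_u^\infty$ and $W_u^\infty$ are therefore non--decreasing and left--continuous, and they satisfy the same recursion on $T$. Hence
\[
\{y:\s(u)y>R\ \text{ or }\ W_u^\infty(y)>1\}=\{y:\s(u)y>b(u)\}
\]
for some $b(u)\in[-\infty,R]$. On this set $V_u^\infty=1$, and off it $V_u^\infty=W_u^\infty$. Iterating this identity from the root and dropping the non--negative remainder, we get $K(b)\le\E V^\infty_\ro(\eta_\ro)=\lim q_n$.

So it suffices to work on $T_n$ and to show that $q:=q_n$ satisfies $q\le38\,\P(A)$, where $A:=\{\max_{T_n}Y_t>R/2\}$.

\medskip\noindent\emph{Step 2: a random flow.}
Let $\E_v$ and $\Var_v$ denote expectation and variance with respect to $\eta_v$ alone. Put $c_\ro:=1$ and, for an offspring $w$ of $u$,
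\[
c_w:=\frac{c_u\on_{\{Y_u\le R\}}}{\max\{1,W_u(S_u)\}},\qquad F_u:=c_uV_u(S_u).
\]
Then $F_u\in[0,1]$ depends only on $(\eta_v)_{v\pq u}$, and
\begin{equation}\label{flow}
\sum_w\E_wF_w=F_u\on_{\{Y_u\le R\}} .
\end{equation}
Put $D_u:=F_u-\E_uF_u$. Summing (\ref{flow}) over $u$ gives
\[
L:=\sum_uF_u\on_{\{Y_u>R\}}=q+\sum_uD_u .
\]
In particular $\E L=q$. By (\ref{flow}), if $v\pc u$, then $D_u=0$ a.s.~on $\{F_v=0\}$.

\medskip\noindent\emph{Step 3: the second moment after resampling.}
Let $Q_v:=\frac12(\mathrm{Id}+\E_v)$ and $Q:=\prod_vQ_v$. These operators commute and are self--adjoint. We claim that
\begin{equation}\label{QL}
\E(QL)^2\le q^2+\tfrac43q .
\end{equation}
The variable $QD_u$ depends only on $(\eta_v)_{v\pq u}$, and $\E_uQD_u=0$. Of two distinct vertices, at least one is not an ancestor of the other. So the $QD_u$ are centered and pairwise orthogonal.

Define
\[
z_v:=\Big(\frac14+\frac34\,\frac{\E_v\sqrt{F_v}}{\sqrt{F_v}}\Big)\on_{\{F_v>0\}},\qquad Z_u:=\prod_{v\pc u}z_v .
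\]
If a bounded variable $g$ vanishes on $\{F_v=0\}$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{one}
\E_v(Q_vg)^2=\tfrac14\E_vg^2+\tfrac34(\E_vg)^2\le\E_v[z_vg^2].
\end{equation}
We have $QD_u=\frac12(\prod_{v\pc u}Q_v)D_u$. Apply (\ref{one}) to the vertices $v\pc u$ in turn, beginning at the root, with $g=(\prod_{v\pc v'\pc u}Q_{v'})D_u$. This $g$ vanishes on $\{F_v=0\}$, because that event does not involve the $\eta_{v'}$. The factors $z$ collected at earlier steps do not depend on $\eta_v$. We obtain
\[
\E(QD_u)^2\le\tfrac14\E[Z_uD_u^2]=\tfrac14\E[Z_u\Var_uF_u]\le\E\big[Z_u\Var_u\sqrt{F_u}\,\big],
\]
where the last step uses that $y\mapsto y^2$ is $2$--Lipschitz on $[0,1]$.

On the other hand, $\E_u[z_uF_u]=\E_uF_u-\frac34\Var_u\sqrt{F_u}$. By (\ref{flow}), the numbers $a_u:=\E[Z_uF_u]$ therefore satisfy
\[
\sum_wa_w\le\E[Z_uz_uF_u]\le a_u-\tfrac34\E(QD_u)^2 .
\]
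Since $a_\ro=q$, they are all finite, by induction. Summation over $u$ gives $\sum_u\E(QD_u)^2\le\frac43q$, which proves (\ref{QL}).

\medskip\noindent\emph{Step 4: conclusion.}
Let $(\eta'_v)$ be an independent copy of $(\eta_v)$, and let $\delta_v$ be independent fair $\{0,1\}$--valued variables. Then $Q\on_A$ is the conditional probability, given $\eta$, that $A$ occurs for the summands $\delta_v\eta_v+(1-\delta_v)\eta'_v$.

Suppose that $Y_u>R$. Exchanging $\delta$ and $1-\delta$ shows that $\sum_{v\pq u}\delta_v\eta_v\ge S_u/2$ with conditional probability at least $1/2$. Given $\eta$ and $\delta$, the sum $\sum_{v\pq u}(1-\delta_v)\eta_v'$ is symmetric. Hence $Q\on_A\ge1/4$ on $\{L>0\}$. By (\ref{QL}) and $q\le1$,
\[
q/4\le\E[L\,Q\on_A]=\E[\on_A\,QL]\le\big(\tfrac73\,q\,\P(A)\big)^{1/2}.
\]
Thus $q\le\frac{112}3\P(A)\le38\,\P(A)$. \qed

\begin{cor}
Let $Y$ be as in $(\ref{defY})$, and let $\tilde Y$ be any process on $T$ which has the same law as $Y$ along each branch. Then for all $R>0$,
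\[
\P\Big(\sup_t\tilde Y_t>R\Big)\le38\ \P\Big(\sup_tY_t>R/2\Big).
\]
\end{cor}

\begin{proof}
Both processes have the same $K^*$, and the left inequality of Theorem \ref{general} does not use independence.
\end{proof}

\section{Trees with homogeneous weights}\label{hom}

Suppose that all vertices of a given level have the same number of offspring, and that this number is at least two. Let $N_n$ be the size of level $n$, and let $\al(t)=\al_{|t|}$ and $\s(t)=\s_{|t|}$. In this situation the infimum over flows disappears. Put
\[
\Gamma_0:=\sup_{n\ge1}\ \s_n\max\Big\{\sum_{i=1}^n\al_ix_i:\ \sum_{i=1}^jx_i^2\le2\log N_j\ \text{ for }1\le j\le n\Big\}.
\]

\begin{thm}\label{sym}
The process $X$ is a.s.~bounded if and only if
\begin{equation}\label{cond}
\sup_{n\ge1}\ \s_n\sum_{j=1}^n\Big(\sqrt{\log N_j}-\sqrt{\log N_{j-1}}\Big)\Big(\sum_{i=j}^n\al_i^2\Big)^{1/2}<\infty .
\end{equation}
In that case $|\E M-\Gamma_0|\le C\Delta$.
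\end{thm}

\begin{proof}
Let $\ell(u):=\log N_{|u|}$. Then $\Gamma_0=\sup_t\s(t)G_t(\ell)$, and the left side of (\ref{cond}) equals $\sup_t\s(t)H_t(\ell)$. By Proposition \ref{integral}, condition (\ref{cond}) means that $\Gamma_0<\infty$. Also $\Delta\le\s_0\al_0+\Gamma_0$, because $2\log N_1>1$. By Theorem \ref{main} it remains to prove that $\Gamma_0\le\Gamma\le\Gamma_0+C\Delta$.

Take any flow $m$ and any level $n$. This level lies in a single set $I_k$. Starting at the root, move $n$ times to an offspring with the least value of $m_k$. We reach a vertex $t$ with $m_k(u)\le1/N_{|u|}$ for all $u\pq t$, so $g_m(t)\ge\s(t)G_t(\ell)$. Hence $\Gamma\ge\Gamma_0$.

Conversely, if $I_k$ is the $i$--th non--empty set of the partition, put $m_k(u):=(i+1)^{-2}N_{|u|}^{-1}$. For the other $k$ put $m_k:=0$. This is a flow. For $u\pq t\in I_k$ we have $i\le|u|+1+\kappa_t(u)$, and so
\[
\ell_k(u)\le\ell(u)+2\log(|u|+2)+\kappa_t(u).
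\]
Since $\ell(u)\ge|u|\log2$, it follows that
\[
\ell_t^*(u)\le\ell(u)+2\log(|u|+2)+1-(1+|u|\log2)^{2/5}\le\ell(u)+C .
\]
Now (\ref{star}) and Lemma \ref{stable}(a) give $g_m(t)\le\s(t)G_t(\ell)+C\Delta$.
\end{proof}

For $N_j=2^j$ the first bracket in (\ref{cond}) is of order $j^{-1/2}$, which proves Theorem \ref{binary}. For $\s\equiv1$, condition (\ref{cond}) is equivalent to the one in \cite{HQW}. We end with an example in which $\al$ is irregular and $\s$ is not constant.

\begin{cor}
On the binary tree let $\al_i=i^{-1/2}$ if $i$ is a power of $2$, and $\al_i=0$ otherwise. Then $X$ is a.s.~bounded if and only if $\sup_{n\ge1}\s_n\log n<\infty$.
\end{cor}

\begin{proof}
The sum $\sum_{i=j}^n\al_i^2$ is at most $2/j$, and for $j\le n/2$ it is at least $1/(2j)$. So the sum over $j$ in Theorem \ref{binary} is of order $\log n$.
\end{proof}

\begin{remark}
In this example the necessary conditions of \cite{LL} for homogeneous weights hold for every non--increasing $\s$, while the sufficient one requires $\s_n=O(n^{-1/2})$.
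\end{remark}

\end{document}
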